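# On the Higgs-mass dependence of the ρ-parameter at four loops and beyond in the $\overline{MS}$ and on-shell schemes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the ${\cal O}(\alpha_t^2)$ correction to the ρ-parameter for $m_t\gg m_w$ to all orders in $\alpha_s$. For a heavy Higgs boson we sum the two highest towers of logarithms and obtain the $\ln^4$, $\ln^3$ and $\ln^2$ terms of the four-loop ${\cal O}(\alpha_t^2\alpha_s^2)$ coefficient in both schemes. For a light Higgs boson the leading mass dependence is $m_H^2\ln m_H^2$ in the $\overline{MS}$-scheme and linear in $m_H$ on shell. We find its coefficient to all orders and evaluate it through six and five loops, respectively.

---

Precision electroweak (EW) data are sensitive to the top quark mainly through the ρ-parameter [1], and the size of the successive corrections to ρ depends on the renormalization scheme. Bochkarev and Willey [2] converted the two-loop result [3] to the $\overline{MS}$-scheme. They found that the EW term then exceeds the QCD one and is sensitive to the Higgs mass. Since then the three-loop terms ${\cal O}(\alpha_t^2\alpha_s)$ and ${\cal O}(\alpha_t^3)$ have been calculated [4,5]. The mixed three-loop correction to muon decay is known beyond the heavy-top limit [6], and the $\overline{MS}$ matching relations have reached three loops [7]. At four loops the pure QCD term is known [8], but we know of no result for ${\cal O}(\alpha_t^2\alpha_s^2)$. Below we express the Higgs-mass dependence of all the terms ${\cal O}(\alpha_t^2\alpha_s^n)$ through one QCD correlator and evaluate it in the light- and heavy-Higgs limits. All statements are meant order by order in perturbation theory.

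We use the gaugeless limit [3], with five massless quarks, in Euclidean space:

$$
{\cal L}=\frac{v^2}{2}|D_\mu\Phi|^2+U(|\Phi|^2)+m\,(\bar\psi_L\Phi\,t_R+{\rm h.c.})+{\cal L}_{QCD}. \tag{1}
$$

The minimum of the full effective potential is at $\Phi_0=(1,0)^T$, so $v$ includes the tadpoles, as in [2]. The derivative $D_\mu=\partial_\mu+iA_\mu\tau^j$ acts on $\Phi$ and $\psi_L=(t_L,b_L)$. The field $A_\mu$ is constant and external, with $j=1$ for the $W$ and $j=3$ for the $Z$. It changes the vacuum energy density by $\frac12F_j^2A^2$, and

$$
\sqrt2\,G_\mu=1/F_1^2,\qquad \Delta\rho\equiv1-1/\rho=(F_1^2-F_3^2)/F_1^2. \tag{2}
$$

Let $m=m(m)$ be the $\overline{MS}$ top mass, $a=\alpha_s(m)/\pi$ the six-flavour coupling, $r=m_H/m$ and $x=\alpha_t/8\pi=m^2/16\pi^2v^2$. We expand in $x$ at fixed $r$:

$$
F_1^2-F_3^2=\frac{N_cm^2}{16\pi^2}\left[K(a)+x\,R(r,a)+\dots\right],\qquad
K=1-0.19325a-3.9696a^2-1.6799a^3+\dots \tag{3}
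$$

Here $N_c=3$, and $K$ is taken from [8]. Denote the QCD contribution to $F_j^2$ by $f_j=(N_cm^2/16\pi^2)\,\phi_j$, so that $\phi_1-\phi_3=K$. The scalar loop adds $m_H^2/32\pi^2$ to $F_j^2$ [2]. Hence

$$
\Delta\rho^{\overline{MS}}=N_cx\left\{K+x\left[R-\left(\tfrac12r^2+N_c\phi_1\right)K\right]\right\}. \tag{4}
$$

At $a=0$, where $\phi_1=1$, this is the formula of [2]. The QCD factor of its $r^2/2$-term is exactly $K$. Since $\phi_1$ does not depend on $m_H$, all the remaining Higgs-mass dependence is in $R$.

On shell one has

$$
\Delta\rho=N_cX\,[K^*+XR^*],\qquad X=\frac{G_\mu M_t^2}{8\sqrt2\pi^2},\qquad K^*=1-2.8599a-14.594a^2-93.150a^3+\dots \tag{5}
$$

with $K^*$ again from [8]. In starred quantities the pole mass $M_t$ replaces $m$ in the definitions of $r$ and $a$.

We shall need $\beta=da/d\ln\mu^2$ and $\gamma=-d\ln m/d\ln\mu^2$. For $n_f=6$ they are [9]

$$
\beta=-\tfrac74a^2-\tfrac{13}8a^3+\tfrac{65}{128}a^4,\qquad \gamma=a+\tfrac{27}8a^2+4.8387a^3-4.508a^4. \tag{6}
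$$

To isolate the dependence on $m_H$, integrate out the quarks and gluons. This gives an effective action $\Gamma[\Phi,A]$ which contains all orders in $a$. The function $R$ comes from one scalar loop with one insertion of $\Gamma$, since purely scalar graphs do not depend on $j$.

Only the fluctuations $\Phi=(1+h+i\chi\tau^j)\Phi_0$ feel the Higgs mass, because the other two Goldstone fields do not mix with $h$. Their quadratic Lagrangian is

$$
\frac{v^2}2\left[(\partial h)^2+(\partial\chi)^2+4h\,A\!\cdot\!\partial\chi+m_H^2h^2\right].
$$

Completing the square in $\chi$ leaves a massless mode and the mode

$$
z(k)\equiv h(k)+i\chi(k)=\left(1-2k\!\cdot\!A/k^2\right)h(k). \tag{7}
$$

The latter has the propagator $1/v^2(k^2+m_H^2)$, up to $j$-independent terms ${\cal O}(A^2)$, which cancel in (3).

Let $\frac12|h(k)|^2\Sigma_j(k,A)$ be the quadratic part of $\Gamma$ on the mode (7). Let $A^2\Sigma(k^2)$ be the ${\cal O}(A^2)$ term of $\Sigma_1-\Sigma_3$, averaged over the directions of $k$. It is finite, because the divergences of $\Gamma$ have the $j$-independent form $|D\Phi|^2$ and $|\Phi|^4$. Its contribution to (3) is

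$$
\frac1{v^2}\int\frac{d^4k}{(2\pi)^4}\,\frac{\Sigma(k^2)}{k^2+m_H^2}.
$$

The massless modes and the counterterms that survive in (3) do not depend on $m_H$. Subtracting the value at $m_H=0$, we obtain

$$
R(r,a)=R(0,a)+\int_{-\infty}^{\infty}d\ell\;\frac{m_H^2}{k^2+m_H^2}\,W(\ell),\qquad
W=-\frac{16\pi^2k^2\Sigma}{N_cm^4},\quad \ell=\ln\frac{k^2}{m^2}. \tag{8}
$$

The function $W$ is a quantity of QCD alone. Its asymptotics, found below, show that the integral converges.

Consider first a light Higgs boson. For $k\ll m$ we may use the derivative expansion of $\Gamma$, as in the Higgs low-energy theorems [10]. The potential and the radial kinetic term do not depend on $j$. The only other two-derivative term is $\frac12f_j(m|\Phi|)(A+\partial\vartheta)^2$, where $\vartheta$ is the phase of $1+z$.

On the mode (7), $\partial\chi=-2hA_\parallel$, where $A_\parallel$ is the projection of $A$ on $k$. The angular average of $A_\parallel^2$ is $A^2/4$. Expanding to second order in $h$ gives, with $f=f_1-f_3$,

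$$
\Sigma(0)=\tfrac12\theta(\theta-1)f-\theta f+f=\tfrac12(\theta-1)(\theta-2)f. \tag{9}
$$

Here $\theta=\partial/\partial\ln m(\mu)$ at fixed $\mu$ and $\alpha_s(\mu)$. In terms of $m(m)$ it acts as

$$
\theta\,[m^2u(a)]=m^2\,\hat\theta u,\qquad \hat\theta u=\frac{2\,(u+\beta u')}{1+2\gamma}. \tag{10}
$$

Below the top threshold, gluons and light quarks couple to $h$ and $A+\partial\vartheta$ through operators of dimension four or more. Their loops therefore add to $\Sigma$ only positive integer powers of $k^2$ times logarithms. By (8), $R$ has no odd powers of $r$ at any order in $a$, and

$$
R(r,a)=R(0,a)+B(a)\,r^2\ln r^2+{\cal O}(r^2),\qquad B=\tfrac12(\hat\theta-1)(\hat\theta-2)K. \tag{11}
$$

From (3) and (6),

$$
\tfrac12(\hat\theta-2)K=-2a-2.025a^2+31.32a^3+33.04a^4+\dots
$$

The unknown $a^4$ term of $K$ does not enter, since $\hat\theta-2={\cal O}(a)$. Thus, through six loops,

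$$
B=-2a+12.97a^2+57.10a^3-496.8a^4+\dots \tag{12}
$$

The logarithm is absent at two loops.

The three-loop term can be roughly tested. According to [5], the ${\cal O}(a)$ part of $3R$ equals $76.91$ at $r=0$, and $93.07+21.27(r-1)+0.53(r-1)^2+\dots$ near $r=1$. Matching these four numbers to a combination of $1$, $r^2\ln r^2$, $r^2$ and $r^4$ gives $-6.0$ for the coefficient of the logarithm. Eq. (12) requires $-6$.

Odd powers of $r$ can enter $R^*$ only through the pole mass. At leading order in $m_H/M_t$, a Higgs field of momentum $k\sim m_H$ sees the top quark as a static source. Its strength is $g=\partial M_t/\partial v=\kappa M_t/v$, with $\kappa=\theta\ln M_t$. This coupling is colour neutral, so soft gluon exchange factorizes from it. Recoil and the induced $hGG$ vertex each cost a further power of $m_H/M_t$.

The self-energy of the source, $-\frac12g^2\int d^3k/[(2\pi)^3({\bf k}^2+m_H^2)]$, contains the term $g^2m_H/8\pi$. Hence $\delta M_t/M_t=2\pi\kappa^2rX$. Eliminating $m$ from (3) in favour of $M_t$ gives, to all orders in $a$,

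$$
R^*(r,a)=R^*(0,a)-4\pi r\,\kappa^2\left(K^*+\beta\,\frac{dK^*}{da}\right)+{\cal O}(r^2\ln^nr). \tag{13}
$$

We use $Z=m(M_t)/M_t=1-\frac43a-9.1255a^2+\dots$ [11]. Then

$$
\kappa^{-1}=1+2\gamma+2\beta Z'/Z=1+2a+11.417a^2+84.11a^3+\dots,
$$

and the linear term through five loops is

$$
-4\pi r\left[1-6.860a-8.98a^2-31.3a^3+\dots\right]. \tag{14}
$$

We turn to a heavy Higgs boson, $L=\ln r^2\gg1$, and drop terms suppressed by $1/r^2$. We need $\Sigma$ at $k\gg m$ through order $1/k^2$, which is given by the operator product expansion of two Yukawa densities. We normalize the operators at $\mu=k$, so that the coefficient functions contain no logarithms. We write $a_k=\alpha_s(k)/\pi$ and

$$
\eta(\ell)=\frac{m^2(k)}{m^2}=1-2a\ell+a^2\left(\tfrac{15}4\ell^2-\tfrac{27}4\ell\right)+\dots
$$

For massless quarks a constant $A$ is a pure gauge, which shifts $k\to k+A$ in the coefficient of $|z|^2$. The massless unit operator therefore cancels between $j=1$ and $j=3$. Operators of spin two vanish in the angular average. Three classes remain:

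1. Terms with two mass insertions and no quark or gluon fields. They add $\eta^2(e_0+e_1a_k+\dots)$ to $W$, with constants $e_n$.
2. The chiral currents $J_\mu=i\bar\psi\gamma_\mu\psi$, whose expectation values are ${\cal O}(A)$.
3. The operators $m\bar tt$ and $G^2$, which shift the parameters of QCD.

For the currents, contract one quark line between the two Yukawa vertices. For a fluctuation $\delta\Phi$ this gives

$$
-m^2\frac{k_\mu}{k^2}\;\delta\Phi^\dagger\left[\tfrac12\tau^iJ^i_{L\mu}+\tfrac12\left(J^t_{L\mu}+J^b_{L\mu}\right)-J^t_{R\mu}\right]\delta\Phi .
$$

We postpone the graphs in which two quark loops are joined by gluons. QCD then replaces $m^2$ by $m^2(k)c(a_k)$, with $c(0)=1$. For $j=1$ the only expectation value is $\langle J^1_L\rangle=f_1A$. For $j=3$ one has $\langle J_L^t\rangle=-\langle J^t_R\rangle=f_3A$ and $\langle J_L^b\rangle=0$. The contribution to $\Gamma$ is thus

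$$
-w_j\,|z(k)|^2\,A\!\cdot\!(k+A)\left[\frac{m^2(k)\,c}{k^2}\right]_{k\to k+A},\qquad w_1=\tfrac12f_1,\quad w_3=2f_3. \tag{15}
$$

Insert (7), expand to ${\cal O}(A^2)$ and average over directions. The terms in which the bracket is not differentiated cancel. What is left is $k^2\Sigma=(w_1-w_3)(1-d/d\ell)[m^2(k)c]$. The first two classes therefore give

$$
W_0=\eta\,\hat c(a_k)\left[\tfrac32\phi(\ell)-\tfrac12K\right]+\eta^2(e_0+e_1a_k+\dots)+W_s,\qquad \hat c=(1+2\gamma)c-\beta c'. \tag{16}
$$

Here $\phi(\ell)$ is $\phi_3$ at $\mu=k$, and $W_s$ is the postponed singlet term.

The scale dependence of $\phi$ compensates that of $v^2$. It is therefore given by the anomalous dimension of the scalar correlator [12]:

$$
\phi(\ell)=\phi(0)+2\int_0^\ell d\ell'\,\eta\left[1+\tfrac53a_k+\left(\tfrac{311}{72}-\tfrac12\zeta_3\right)a_k^2+\dots\right]. \tag{17}
$$

The initial value follows from the two-loop $Z$ self-energy [13]. In terms of the bare mass $m_B$, in $4-2\epsilon$ dimensions, it reads

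$$
f_3=\frac{N_cm_B^2}{16\pi^2}\left[\frac{2N}\epsilon+aN^2\left(\frac2{\epsilon^2}-\frac7{3\epsilon}+\frac16\right)\right],\qquad N=\Gamma(1+\epsilon)\left(\frac{4\pi\mu^2}{m_B^2}\right)^{\epsilon}.
$$

Minimal subtraction gives $\phi(0)=a/6+{\cal O}(a^2)$.

Next we need $c$ at two loops. Its $a^2$ coefficient is linear in $\beta_0=\frac{11}4-\frac16n_f$. We find its value at $\beta_0=0$ and its slope separately.

At $\beta_0=0$ massless QCD is conformal to this order, and Crewther's argument applies [14]. The Ward identity fixes the three-point function of two scalar densities and a conserved current in terms of the scalar correlator $\Pi_S$. So the current enters the product of the densities, at separation $y$, in proportion to $\Pi_S(y)\,y^2\,y\!\cdot\!J/D_V$, where $D_V$ is the Adler function.

In momentum space $y^2y_\mu$ becomes $\partial_\mu\Box_k$. For $\Pi_S=k^2P(\ell)$ and $d=d/d\ell$,

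$$
\partial_\mu\Box_k\Pi_S=8\,\frac{k_\mu}{k^2}\,d(d+1)(d+2)P .
$$

Writing $dP\propto m^2(k)D_S$, on which $d=-2\gamma$, we get

$$
c\,D_V=(1-2\gamma)(1-\gamma)\,D_S\qquad(\beta_0=0). \tag{18}
$$

At $n_f=33/2$ the known series [12,15] are

$$
D_S=1+\tfrac{17}3a+\left(\tfrac{2183}{72}-\tfrac{17}2\zeta_3\right)a^2,\qquad D_V=1+a+\tfrac1{12}a^2,\qquad \gamma=a+\tfrac{23}{12}a^2 .
$$

They give $c=1+\frac53a+(\frac{563}{72}-\frac{17}2\zeta_3)a^2$.

The slope comes from a quark loop inserted in the one-loop graphs, which we treat by the method of [16]. Take the Landau gauge and external quarks of zero momentum. Set $k^2=1$, call the gluon momentum $q$, and put $t=q^2$, $p=k+q$. The relative correction is $\frac a3\int dt\,w(t)$. The self-energy, vertex and box graphs give, in this order,

$$
w=\left\langle\frac1{p^2}\left[-\left(k\!\cdot\!p+\frac{2\,p\!\cdot\!q\;k\!\cdot\!q}t\right)+\frac{6\,p\!\cdot\!q}t+\left(\frac{k\!\cdot\!p}t-\frac{4\,p\!\cdot\!q\;k\!\cdot\!q}{t^2}\right)\right]\right\rangle .
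$$

The brackets $\langle\;\rangle$ denote the angular average. Using $\langle1/p^2\rangle=1/\max(1,t)$ we find

$$
w=2+t\quad(t<1),\qquad w=\frac6t-\frac2{t^2}-\frac1{t^3}\quad(t>1). \tag{19}
$$

Quark loops replace $a$ by the running coupling at $\mu^2=e^{-5/3}q^2$. The tail $6/t$ at $t>1$ is absorbed by using a mass $m_\Lambda$, defined with the cutoff $q<\Lambda$, at $\Lambda=k$. At leading order in $n_f$ its anomalous dimension is $a+\frac53\beta_0a^2+\frac{25}9\beta_0^2a^3$, while the $\overline{MS}$ one is $a+\frac56\beta_0a^2-\frac{35}{36}\beta_0^2a^3$ [9]. Integrating the difference gives

$$
\ln\frac{m_\Lambda^2}{m^2(\Lambda)}=\tfrac53a+\tfrac{15}4\beta_0a^2 .
$$

The remainder $\tilde w$ of (19) has $\int\tilde w\,dt=0$ and $\int\tilde w\ln t\,dt=-\frac92$. It therefore adds $\frac32\beta_0a^2$ to $c$. The one-loop value $\frac53$ agrees with (18). Altogether

$$
c=1+\tfrac53a+\left(\tfrac{563}{72}-\tfrac{17}2\zeta_3+\tfrac{21}4\beta_0\right)a^2,\qquad
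\hat c\,\big|_{n_f=6}=1+\tfrac{11}3a+\left(\tfrac{4321}{144}-\tfrac{17}2\zeta_3\right)a^2. \tag{20}
$$

The singlet term first appears at four loops, for $j=3$. A top box carrying the two scalar vertices exchanges two gluons of momentum $q$ with a quark triangle carrying $A$. The difference of the $t$ and $b$ triangles is proportional to [17]

$$
\int_0^1\frac{m^2\,du}{m^2+u(1-u)q^2}\;\to\;\frac{2m^2}{q^2}\ln\frac{q^2}{m^2}.
$$

Up to a $k$-independent term from $q\sim m$, the effect on (15) is

$$
\delta w_3=-\frac{a^2}2\,\frac{N_cm^2}{4\pi^2}\int_{m^2}^\infty\frac{dq^2}{q^2}\,G\!\left(\frac{q^2}{k^2}\right)\ln\frac{q^2}{m^2},\qquad G(0)=1. \tag{21}
$$

The normalization is fixed by the anomalous dimension $dJ_5^t/d\ln\mu^2=-\frac12a^2\sum_qJ_5^q$ [18]. The shape is $G\propto H/t$, where $H$ is the massless box contracted with $\epsilon_{\alpha\beta\mu\nu}q_\mu k_\nu$ and averaged over angles.

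To compute $H$, again set $k^2=1$ and define

$$
p_1=p+q,\quad p_2=p+q+k,\quad p_3=p+k,\quad n=2(p\!\cdot\!p_3)\,p-p^2p_3,\quad [u,u']=u\!\cdot\!q\;u'\!\cdot\!k-u\!\cdot\!k\;u'\!\cdot\!q .
$$

The traces with the gluons on different quark lines and on the same line give

$$
H=\left\langle\int\frac{d^4p}{\pi^2}\left\{\frac{p_1\!\cdot\!p_2\,[p,k]}{p^2p_1^2p_2^2p_3^2}-\frac{[n,p_1]}{p^4p_1^2p_3^2}\right\}\right\rangle .
$$

Substitute $2p_1\!\cdot\!p_2=p_1^2+p_2^2-1$. In the term that keeps four denominators, the reflection $p\to-p_2$ replaces $[p,k]$ by $-\frac12[q,k]$. The identity $2k\!\cdot\!q=p^2+p_2^2-p_1^2-p_3^2$ then yields

$$
H=\frac t4\,{\cal B}(t)+\left\langle\int\frac{d^4p}{\pi^2}\,\frac{[p,k]-\frac12k\!\cdot\!q-[n,p_1]/p^2}{p^2p_1^2p_3^2}\right\rangle, \tag{22}
$$

where ${\cal B}$ is the averaged scalar box. Its Mellin transform is the two-loop integral of [19]:

$$
\int_0^\infty dt\,t^{-u}{\cal B}=8\sum_{i\ge1}\frac{(-1)^{i+1}\,i}{(i^2-u^2)^2}.
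$$

Hence ${\cal B}=2\sum_{i\ge1}(-t)^{i-1}(i^{-2}-i^{-1}\ln t)$ for $t<1$, and ${\cal B}(t)=t^{-2}{\cal B}(1/t)$.

In the second term of (22) we average first over the direction of $q$ and then over that of $p$, as in (19). This leaves integrals of powers of $p^2$. We find $H\to-\frac34t$ at small $t$, and

$$
G=-\frac{4H}{3t}=-\frac{\cal B}3+\begin{cases}\frac53-\frac23\ln t-\frac5{27}t+\frac19t\ln t,&t<1,\\[4pt] \dfrac{\ln t+1}t+\dfrac{6\ln t+13}{27t^2},&t>1.\end{cases} \tag{23}
$$

We need the constant $\int_0^1(G-1)\,dt/t+\int_1^\infty G\,dt/t$. The series for ${\cal B}+2\ln t-2$ at $t<1$ cancels that for ${\cal B}$ at $t>1$ term by term. The rest is $-\frac8{27}+\left(2+\frac8{27}\right)=2$. The integral in (21) is therefore $\frac12\ell^2+2\ell+{\rm const}$. Applying $1-d/d\ell$ as before,

$$
W_s=-a^2(\ell^2+2\ell+{\rm const})+{\cal O}(a^3). \tag{24}
$$

Inserting (17), (20) and (24) in (16) gives

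$$
\begin{aligned}
W_0={}&3\ell-\tfrac12+e_0+a\left[-9\ell^2+(17-4e_0)\ell+e_1-1.4867\right]\\
&+a^2\left[21\ell^3-\left(\tfrac{839}8-\tfrac{23}2e_0\right)\ell^2+\left(96.414-\tfrac{27}2e_0-\tfrac{23}4e_1\right)\ell+{\rm const}\right].
\end{aligned} \tag{25}
$$

The kernel in (8) is the Fermi function $1/(1+e^{\ell-L})$. To this order, and up to a constant, $W_0$ therefore contributes

$$
R_0=\int_0^LW_0\,d\ell+\frac{\pi^2}6W_0'(L). \tag{26}
$$

The operators of the third class account for the absence of Higgs exchange from the running of $m$ and $a$ below $m_H$. For a real scalar the missing terms are $x\eta(\frac32+4a_k)$ in $d\ln m/d\ell$ and $-\frac14x\eta a_k^2$ in $da/d\ell$ [20]. The one-loop Higgs graph of [2] behaves as $\frac32L-\frac54$, which fixes the matching constant at $\mu=m_H$.

The coupling is thus shifted by $-\frac14xa^2(L-\ell)$. This changes $K$ only at ${\cal O}(a^2L)$, but it also feeds into the running of the mass. The total relative shift of the mass is $x\delta$, with

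$$
\delta=\int_0^Ld\ell\,\eta\left(\tfrac32+4a_k\right)-\tfrac54\eta(L)-\tfrac18a^2L^2+\dots
$$

Its contribution to $R$ is

$$
R_m=\delta\;\hat\theta K=3L+a(-3L^2+6.4203L)+a^2\left(\tfrac{15}4L^3-28.170L^2\right)+\dots \tag{27}
$$

At fixed pole mass this contribution is absent.

Only $e_0$ and $e_1$ remain, and lower orders determine them. The two-loop result $R^*=\frac32L^2-\frac{27}2L+{\rm const}$ [3] gives $e_0=-13$. Eqs. (25)–(27) then predict the three-loop term

$$
a\left[-3L^3+\tfrac{63}2L^2+(e_1-24.675)L\right].
$$

The direct calculation [5] gives, for the ${\cal O}(a)$ part of $3R$,

$$
9.00\ln^3y+57.07\ln^2y+131.38\ln y+{\rm const},\qquad y=4/r^2 .
$$

This equals $-9.00L^3+94.50L^2-341.50L+{\rm const}$. The first two coefficients agree with the prediction, which tests (16) and the ${\cal O}(a)$ terms of (17) and (20). The third fixes $e_1=-89.158(2)$.

Thus, omitting $L$-independent terms, we find in the $\overline{MS}$-scheme

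$$
\begin{aligned}
R={}&\tfrac32L^2-\tfrac{21}2L+a\left(-3L^3+\tfrac{63}2L^2-113.83L\right)\\
&+a^2\left(\tfrac{21}4L^4-\tfrac{1945}{24}L^3+467.75L^2+{\cal O}(L)\right).
\end{aligned} \tag{28}
$$

On shell, $R^*=(m/M_t)^4R_0$ with $L\to L+\frac83a$, where $(m/M_t)^4=1-\frac{16}3a-15.168a^2$. This gives

$$
\begin{aligned}
R^*={}&\tfrac32L^2-\tfrac{27}2L+a\left(-3L^3+\tfrac{53}2L^2-40.25L\right)\\
&+a^2\left(\tfrac{21}4L^4-\tfrac{1651}{24}L^3+265.17L^2+{\cal O}(L)\right).
\end{aligned} \tag{29}
$$

The second lines of (28) and (29) are the new four-loop terms, singlet graphs included. Their $L^2$ coefficients have an error of $0.01$ from the rounding in [5]. The first line of (29) reproduces the on-shell coefficients $9.00$, $42.07$ and $-47.77$ of [5], which checks (27).

Eq. (16) also sums the logarithms. (Renormalization-group methods were applied to the QCD corrections at first EW order in [21].) Keeping all terms $a^nL^{n+2}$ and $a^nL^{n+1}$, we have

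$$
R=\int_0^Ld\ell\;\eta\left[\tfrac32\left(1+\tfrac{11}3a_k\right)\phi+\tfrac52-13\eta-\int_0^\ell d\ell'\,a_k^2\,\phi\right],\qquad
\phi=2\int_0^\ell d\ell'\,\eta\left(1+\tfrac53a_k\right). \tag{30}
$$

Here $a_k$ and $\eta$ run at two loops. The constant $\frac52=3-\frac12$ includes $R_m$, and the last term in the bracket is the singlet mixing. At five loops (30) gives $a^3\left(-\frac{285}{32}L^5+\frac{11727}{64}L^4\right)$. The leading tower has the closed form

$$
R_{LL}=\frac{24}{a^2}\left[1-\left(1+\tfrac74aL\right)^{-1/7}\right]^2 . \tag{31}
$$

It is the same in both schemes. Unlike each of its Taylor coefficients in $a$, it stays bounded as $L\to\infty$.

In conclusion, eqs. (4) and (8) extend the $\overline{MS}$ formula of [2] to all orders in $\alpha_s$. To all these orders, the term quadratic in a heavy Higgs mass is specific to the $\overline{MS}$-scheme, while the term linear in a light Higgs mass is specific to the on-shell scheme. Eqs. (12), (14) and (28)–(30) give coefficients beyond the known three-loop order. They do not constitute the complete four-loop correction. Its constant terms, the single heavy-Higgs logarithm and its value at the physical ratio $m_H/m_t$ remain to be calculated.
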